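\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\m}{\mathfrak m}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The multiplicity of finite covers]{The multiplicity of branched and non-abelian covers of splice quotient singularities}
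\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuma proved that the multiplicity of an abelian cover of a splice quotient, unramified outside the singular point, is determined by topological data. We extend this to all abelian covers whose branch curve has $\Q$-Cartier components, with an explicit formula, and from the multiplicity to the whole normal Hilbert function. The proof answers a question of Neumann and Wahl on orbifold splice quotients. We also show that the multiplicity of any singularity of splice type is the least linking number of two leaves of its splice diagram. The condition on the branch curve can be dropped only for rational singularities, and Okuma's theorem fails for every non-abelian group.
\end{abstract}

\maketitle

\section{Introduction}

The splice quotients of Neumann and Wahl (\cite{nw-CI}, \cite{nw-ECT}) form a class of normal surface singularities with rational homology sphere link. It contains the rational singularities and the quasihomogeneous singularities with such a link.

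In general the multiplicity of a surface singularity $(X,o)$ cannot be read from its resolution graph $\Gamma$. N\'emethi \cite{nem} showed that it can for splice quotients, and Nagy--N\'emethi \cite{nn} did so for generic analytic structures. Okuma \cite[Theorem 5.4]{o-mult} extended N\'emethi's result to those abelian covers $Y\to X$ of a splice quotient which are unramified outside $o$. He computes the multiplicity of $Y$ as a self-intersection number, after a sequence of blowing-ups determined by $\Gamma$ and the Galois group. Branched abelian covers were later studied by Neumann--Wahl \cite{nw-orb}, who introduced \emph{orbifold splice quotient} pairs $(X,\sum n_iB_i)$. For such a pair $X$ is a splice quotient and every curve $B_i$ is $\Q$-Cartier. They proved the converse when $X$ is rational, and also under a restriction on the ends of the embedded resolution graph. They left the general case open, and expected it to be false \cite[Introduction]{nw-orb}.

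In this article we determine how far Okuma's theorem extends to other finite covers. We first prove that the converse just mentioned is true (Corollary~\ref{c:orb}). This leads to our main result, Theorem~\ref{t:main}: \emph{if $X$ is a splice quotient and $Y\to X$ is any abelian cover whose branch curve has $\Q$-Cartier irreducible components, then the multiplicity of $Y$, and even the function $k\mapsto\dim \cO_{Y,o}/\overline{\m_Y^k}$, is determined by the embedded resolution graph of the branch curve and the monodromy.} The singularities of the branch curve are arbitrary. In particular, the theorem applies to every abelian cover of a rational singularity. The multiplicity is given as a self-intersection number plus areas of Newton polygons at base points, which is the shape of N\'emethi's formula for $Y=X$.

For the universal abelian cover $X^u$ we obtain a much simpler expression:
\[
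 \mult(X^u,o)=\min_{i\ne j}\ell_{ij},
\]
where $\ell_{ij}$ is the linking number of the leaves $i,j$ of the splice diagram. This holds for every singularity of splice type, with no congruence condition and no equivariance of the equations (Theorem~\ref{t:link}).

Neither hypothesis on the cover can be removed. If $X$ has a rational homology sphere link and is not rational, then it has two branched cyclic covers with the same topological data and different multiplicities (Theorem~\ref{t:branch}). For \emph{every} non-abelian transitive permutation group $G$ there are topologically equivalent covers of rational singularities, unramified outside the singular point and with monodromy group $G$, whose multiplicities differ (Theorem~\ref{t:nonab}). Thus Okuma's theorem holds for a group exactly when that group is abelian.

The main step is to construct end curves along the embedded resolution of a $\Q$-Cartier branch $B$. The equation of $B$ restricts to a power $(t-1)^k$ on an exceptional curve. The terms $t$ and $t^{k-1}$ of this power must come from monomials in the end curves already constructed, and those monomials yield a pencil containing the next end curve. This is an analogue of the approximate roots of Abhyankar and Moh for plane branches.

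Sections~\ref{s:covers} and~\ref{s:newton} collect what we need on abelian covers and multiplicities. Section~\ref{s:end} constructs the end curves, and Section~\ref{s:main} proves the main theorem. Section~\ref{s:link} contains the linking number formula. Sections~\ref{s:branch} and~\ref{s:nonab} treat other branch curves and non-abelian groups. We close with examples.

\section{Branched abelian covers}\label{s:covers}

Let $(X,o)$ be a normal complex surface singularity whose link is a rational homology sphere, and let $H$ be the first homology group of the link. A smooth germ is allowed; it counts as rational, and its resolutions are understood to begin with the blowing-up of $o$. Let $\pi\colon\tX\to X$ be a good resolution with exceptional divisor $E=\sum_{v\in\cV}E_v$ and graph $\Gamma$. Then $E$ is a tree of rational curves, so $\tX$ is simply connected. A \emph{cycle} is a divisor supported on $E$. Define $\Q$-cycles $E_v^*$ by $E_v^*\cdot E_w=-\delta_{vw}$. All their coefficients are positive and lie in $|H|^{-1}\Z$. We use the same letter for a curve on $X$ and its strict transform, and $[D]$ denotes the integral part of $D$.

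A divisor on $\tX$ is \emph{natural} if a positive multiple of it is linearly equivalent to a cycle, or equivalently if its image on $X$ is $\Q$-Cartier. The line bundles of degree zero on every $E_v$ form the vector space $H^1(\cO_{\tX})$, which has no torsion. Hence \emph{two natural divisors having the same intersection number with each $E_v$ are linearly equivalent}. If $X$ is rational, then every divisor is natural.

\begin{defn}
An \emph{abelian cover} is a finite Galois morphism $(Y,o)\to(X,o)$ of normal surface germs with abelian Galois group $G$. It may be branched along a reduced curve $B\subset X$. On a good embedded resolution of $B$, each component $T_\alpha$ of $E+B$ has a monodromy $g_\alpha\in G$, the image of its meridian. The \emph{labelled graph} of the cover is the weighted dual graph of $E+B$ on the minimal good embedded resolution, together with $G$ and the elements $g_\alpha$.
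\end{defn}

If $B=\emptyset$, the labelled graph amounts to $\Gamma$ and a subgroup of $H$, the data used in \cite{o-mult}. When a point is blown up, the label of the new curve is the product of the labels of the curves through that point.

Let $X^u\to X$ be the universal abelian cover; it is unramified outside $o$ and has group $H$. More generally, let $C_1,\dots,C_r$ be distinct irreducible curves on $X$, and let $\bn=(n_1,\dots,n_r)$ be positive integers. Consider the abelian covers which are branched only along the $C_i$, with ramification indices dividing the $n_i$. One of them, denoted by $X(\bn)$, dominates all the others, and it has degree $|H|\prod n_i$ \cite[Proposition 1.3, Theorem 3.1]{nw-orb}.

Suppose that $C_i$ is $\Q$-Cartier, so that a multiple $NC_i$ is the divisor of a function $h$ on $X$. Then $h^{1/N}$ generates a cyclic cover unramified outside $o$. It is therefore an $H$-eigenfunction $x_i\in\cO_{X^u,o}$, and its divisor is the reduced inverse image of $C_i$.

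\begin{lem}[cf. \cite{nw-orb}]\label{l:roots}
If every $C_i$ is $\Q$-Cartier, then
\[
 \cO_{X(\bn),o}=\cO_{X^u,o}[y_1,\dots,y_r]/(y_1^{n_1}-x_1,\dots,y_r^{n_r}-x_r),
\]
and each $y_i$ is an eigenfunction of the Galois group over $X$.
\end{lem}
\begin{proof}
The ring on the right is local and free over $\cO_{X^u,o}$, hence Cohen--Macaulay. It has an isolated singularity, because the curves $x_i=0$ are reduced, smooth and disjoint on $X^u\setminus\{o\}$. So it is normal. A power of each $y_i$ lies in $\cO_{X,o}$. Thus the ring defines an abelian cover of $X$ on which the $y_i$ are eigenfunctions. This cover has the ramification and the degree of $X(\bn)$.
\end{proof}

\section{Newton polygons and the multiplicity}\label{s:newton}

In this section $(W,o)$ is any normal surface singularity. We write $e(I)$ for the multiplicity of an ideal $I$ of finite colength, and put $e(I)=0$ for the unit ideal. For the standard properties of multiplicities and integral closures see \cite{hs}.

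\begin{lem}\label{l:power}
Let $(Y,o)\to(W,o)$ be a finite morphism of normal surface germs of degree $d$. Suppose that $\m_Y$ is generated by elements $g_\lambda$ with $g_\lambda^d\in\cO_{W,o}$, and let $I\subset\cO_{W,o}$ be generated by these powers. Then $\mult(Y,o)=e(I)/d$.
\end{lem}
\begin{proof}
The ideals $I\cO_{Y,o}$ and $\m_Y^d$ have the same integral closure. Hence we have $d^2\mult(Y,o)=e(I\cO_{Y,o})=d\,e(I)$.
\end{proof}

\begin{lem}\label{l:base}
Let $I\subset\cO_{W,o}$ be primary to the maximal ideal. On a resolution $\widetilde W$ write $I\cO_{\widetilde W}=J\cdot\cO_{\widetilde W}(-A)$, where $A$ is a cycle and $J$ has finitely many zeros. Then
\[
 e(I)=-A\cdot A+\sum_p e(J_p).
\]
\end{lem}
\begin{proof}
The case $J=\cO_{\widetilde W}$ is well known. In general, take a sequence of blowing-ups $\varphi$ after which $J$ becomes $\cO(-F)$. The known case gives $e(I)=-(\varphi^*A+F)^2$ and $\sum_pe(J_p)=-F^2$. Finally, $\varphi^*A\cdot F=0$.
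\end{proof}

\begin{defn}
Let $P\subset\R_{\ge0}^2$ meet both coordinate axes. We denote by $\nu(P)$ twice the area of the complement in $\R^2_{\ge0}$ of the convex hull of $P+\R^2_{\ge0}$.
\end{defn}

For $P\subset\Z_{\ge0}^2$, the number $\nu(P)$ is the multiplicity of the ideal generated by the monomials in two variables with exponents in $P$.

\section{End curves on splice quotients}\label{s:end}

Put $\delta_v=(E-E_v)\cdot E_v$. We call $E_v$ an \emph{end} if $\delta_v=1$ and a \emph{node} if $\delta_v\ge3$, and we let $\cE\subset\cV$ index the ends. If $\Gamma$ has no node, then $X$ is rational.

\begin{defn}
A \emph{cut} of $E_v$ is an irreducible $\Q$-Cartier curve $C$ on $X$ with $C\cdot E=C\cdot E_v=1$. The resolution $\tX$ satisfies the \emph{end curve condition} if every end $E_i$ has a cut $C_i$. A chosen system $\{C_i\}_{i\in\cE}$ is a system of \emph{end curves}.
\end{defn}

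By the End Curve Theorem \cite{nw-ECT}, $X$ is a splice quotient if and only if its minimal good resolution satisfies this condition. Given end curves, we let $x_i$ be as in Section~\ref{s:covers} and put
\[
 T=E+\sum_{i\in\cE}C_i,\qquad D(a)=\sum_{i\in\cE}a_i(C_i+E_i^*)\quad(a\in\Q^{\cE}).
\]
Thus $D(a)$ is the divisor on $\tX$ of the multivalued function $x^a=\prod x_i^{a_i}$, and $D(a)\cdot E_w=0$ for all $w$. Every divisor supported on $T$ is natural.

We use the following known results. Parts (1) and (2) belong to the End Curve Theorem (\cite{nw-ECT}, \cite{o-ECT}; see \cite[Theorem 4.8]{o-mult}). Part (3) is due to Braun \cite{braun}; see \cite[\S4.3]{nem} and \cite[Corollary 4.12]{o-mult}. Part (4) is due to N\'emethi \cite[\S3.1, \S4]{nem}.

\begin{thm}\label{t:known}
Assume that $\Gamma$ has a node and that $\tX$ satisfies the end curve condition.
\begin{enumerate}
\item The functions $x_i$ generate the maximal ideal of $\cO_{X^u,o}$. They embed $X^u$ as a singularity of splice type for the splice diagram of $\Gamma$.
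\item For every node $E_v$ and every connected component of $E-E_v$, there is $a\in\Z_{\ge0}^{\cE}$ such that $\sum a_iE_i^*-E_v^*$ is an effective integral cycle supported on that component.
\item For a natural divisor $D$ and an effective cycle $A$, the vector space
\[
H^0(\cO_{\tX}(D))/H^0(\cO_{\tX}(D-A))
\]
is spanned by the classes of sections whose divisors are supported on $T$.
\item The dimension of this space is determined by $\Gamma$, $A$ and the numbers $D\cdot E_v$.
\end{enumerate}
\end{thm}

The end curve condition can be lost when a smooth point of $E$ is blown up. The next lemma shows that this does not happen at a point of a $\Q$-Cartier branch.

\begin{lem}\label{l:key}
Under the assumptions of Theorem~\ref{t:known}, let $p\in E_v$ be a smooth point of $E$. If the strict transform of an irreducible $\Q$-Cartier curve $B$ passes through $p$, then some cut of $E_v$ passes through $p$.
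\end{lem}
\begin{proof}
We may assume that $p$ lies on no end curve. Let $T_1,\dots,T_\delta$ be the connected components of $T-E_v$, and let $q_s$ be the point $T_s\cap E_v$. Then $q_s\ne p$. Moreover $\delta\ge2$, with equality unless $E_v$ is a node.

Suppose that $D$ is an effective divisor supported on $T-E_v$, with $D\cdot E_w=0$ for all $w\ne v$. Write $D=\sum D^{(s)}$, where $D^{(s)}$ is supported on $T_s$. Since the $T_s$ are disjoint, we also have $D^{(s)}\cdot E_w=0$ for all $w\ne v$. We use this to find, for $s=1,2$, an effective divisor $F_s$ supported on $T_s$ such that
\begin{equation}\label{e:F}
 F_s\cdot E_w=\delta_{vw}\qquad(w\in\cV).
\end{equation}

If $E_v$ is a node, take $a$ as in Theorem~\ref{t:known}\,(2) for the component of $E-E_v$ contained in $T_s$. Then $D=D(a)-E_v^*$ is effective and integral, and $D\cdot E_w=\delta_{vw}$. For $s'\ne s$ the divisor $D^{(s')}$ consists of end curves, and these do not meet $E_v$. Hence $F_s=D^{(s)}$ satisfies \eqref{e:F}.

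Now let $\delta=2$ and put $k=B\cdot E_v\ge1$. Since $B$ is an irreducible germ, it meets $E$ only at $p$. Choose a coordinate $t$ on $E_v$ with $q_1=0$, $q_2=\infty$ and $p=1$. Identify $H^0(\cO_{E_v}(B))$ with the polynomials in $t$ of degree at most $k$. The section defining $B$ restricts to a nonzero multiple of $(t-1)^k$. A section whose divisor $D$ is supported on $T$ restricts to zero if $D$ contains $E_v$. Otherwise it restricts to a multiple of $t^j$, where
\[
 j=D^{(1)}\cdot E_v,\qquad k-j=D^{(2)}\cdot E_v;
\]
here $D\cdot E_w=B\cdot E_w=0$ for $w\ne v$. By Theorem~\ref{t:known}\,(3) with $A=E_v$, the polynomial $(t-1)^k$ is a linear combination of the powers $t^j$ that arise in this way. Its coefficients of $t$ and $t^{k-1}$ are $\pm k\ne0$. Thus $j=1$ occurs for some $D$, and we take $F_1=D^{(1)}$. Likewise $j=k-1$ occurs for some $D$, and we take $F_2=D^{(2)}$.

In both cases $F_1$ and $F_2$ are natural, so $F_1\sim F_2$ by \eqref{e:F}. They are disjoint, and hence they are fibers of a holomorphic map $\phi\colon\tX\to\PP^1$. This map has degree one on $E_v$ and is constant on every other $E_w$. Each connected component of $E-E_v$ is therefore mapped to a point $\phi(q_s)\ne\phi(p)$. It follows that the fiber through $p$ meets $E$ only at $p$, with intersection number one. This fiber is linearly equivalent to $F_1$, so it is natural. It is the required cut.
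\end{proof}

\begin{thm}\label{t:ecc}
Let $X$ be a splice quotient, and let $B\subset X$ be a reduced curve whose irreducible components are $\Q$-Cartier. Suppose that $\tX$ is obtained from the minimal good resolution by successively blowing up points where the strict transform of $B$ meets the exceptional set. Then $\tX$ satisfies the end curve condition.
\end{thm}
\begin{proof}
If $X$ is rational, every curve is $\Q$-Cartier and there is nothing to prove. Otherwise every good resolution has a node, and we use induction on the number of blowing-ups. Blowing up a singular point of $E$ affects neither the ends nor the end curves. After blowing up a smooth point $p\in E_v$, the ends are the old ends other than $E_v$, which keep their end curves, and the new exceptional curve. The cut given by Lemma~\ref{l:key} becomes a cut of the latter.
\end{proof}

\begin{cor}\label{c:orb}
A pair $(X,\sum n_iB_i)$ is an orbifold splice quotient in the sense of \cite{nw-orb} if and only if $X$ is a splice quotient and every $B_i$ is $\Q$-Cartier.
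\end{cor}
\begin{proof}
Necessity is noted in \cite{nw-orb}. Consider the smallest good resolution on which the $B_i$ meet distinct ends transversally. The Orbifold End-Curve Theorem \cite[Theorem 3]{nw-orb} says that the pair is an orbifold splice quotient if the $B_i$ are $\Q$-Cartier and all the other ends of this resolution have cuts. Theorem~\ref{t:ecc} provides these cuts.
\end{proof}

\section{The multiplicity of abelian covers}\label{s:main}

Let $X$ be a splice quotient and $Y\to X$ an abelian cover with group $G$ of order $d$. Assume that the irreducible components of the branch curve $B$ are $\Q$-Cartier; $B$ may be empty.

We choose $\tX$ as follows. Start from the minimal good embedded resolution of $B$. If the graph of its exceptional divisor has no node, then $X$ is rational, and we create a node by blowing up three general points of one exceptional curve. Then blow up once at each point where $B$ meets the exceptional set. The result satisfies the end curve condition, by Theorem~\ref{t:ecc} or because $X$ is rational. The components of $B$ are cuts of distinct ends, and we include them among the end curves. The graph of $T$ and the monodromies $g_\alpha$ of its components $T_\alpha$ are obtained from the labelled graph of the cover; an end curve outside $B$ has $g_\alpha=1$.

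Let $M_\alpha(a)$ be the coefficient of $T_\alpha$ in $D(a)$. Define $\Lambda$ to be the group of those $a\in\Q^{\cE}$ for which there is a character $\chi$ of $G$ with
\[
 \chi(g_\alpha)=\exp\bigl(2\pi\sqrt{-1}\,M_\alpha(a)\bigr)\quad\text{for all }\alpha.
\]
Then $|H|\Z^{\cE}\subset\Lambda\subset d^{-1}\Z^{\cE}$. Put
\[
 S=(\Lambda\cap\Q_{\ge0}^{\cE})\setminus\{0\},\qquad
 Z_\alpha=\min_{a\in S}M_\alpha(a),\qquad Z=\sum_\alpha Z_\alpha T_\alpha .
\]
Since $S$ meets each coordinate axis, $Z_\alpha=0$ for the end curves. Thus $Z$ is a $\Q$-cycle. For a double point $p=T_\alpha\cap T_\beta$ of $T$, put
\[
 \nu_p=\nu\bigl(\{(M_\alpha(a)-Z_\alpha,\;M_\beta(a)-Z_\beta)\mid a\in S\}\bigr).
\]
Only the finitely many $a\in S$ with all $a_i\le|H|$ are needed to compute $Z$ and $\nu_p$.

\begin{thm}\label{t:main}
Let $Y\to X$ be an abelian cover of a splice quotient, with group $G$, whose branch curve has $\Q$-Cartier irreducible components. Then
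\begin{equation}\label{e:main}
 \mult(Y,o)=|G|\Bigl(-Z\cdot Z+\sum_p\nu_p\Bigr),
\end{equation}
where $p$ runs over the double points of $T$. Moreover, the labelled graph of the cover determines $\dim\cO_{Y,o}/\overline{\m_Y^k}$ for every $k\ge1$, where the bar denotes integral closure.
\end{thm}
\begin{proof}
Since $\tX$ is simply connected, the meridians of the $T_\alpha$ generate $H_1(\tX\setminus T,\Z)$. The monodromy of $x^a$ around $T_\alpha$ is $\exp(2\pi\sqrt{-1}M_\alpha(a))$. Hence $x^a$ is single-valued on $Y$ if and only if $a\in\Lambda$.

Form $X(\bn)$ for the end curves, with all $n_i=d$. Then $Y=X(\bn)/G'$ for a subgroup $G'$ of the Galois group. By Lemma~\ref{l:roots} and Theorem~\ref{t:known}\,(1), the eigenfunctions $y_i=x_i^{1/d}$ generate the maximal ideal of $X(\bn)$. Taking invariants of the surjection $\C\{y\}\to\cO_{X(\bn),o}$, we see that $\m_Y$ is generated by the nonconstant $G'$-invariant monomials in the $y_i$. These are the $x^a$ with $a\in S$.

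Let $I\subset\cO_{X,o}$ be generated by the $x^{da}$, $a\in S$. The divisor of $x^{da}$ on $\tX$ is $dD(a)$, so
\[
 I\cO_{\tX}=J\cdot\cO_{\tX}(-dZ),
\]
where $J$ vanishes only at double points of $T$. At $p=T_\alpha\cap T_\beta$, the ideal $J_p$ is generated by monomials in local equations of $T_\alpha$ and $T_\beta$, with exponents $d(M_\alpha(a)-Z_\alpha,M_\beta(a)-Z_\beta)$. Thus $e(J_p)=d^2\nu_p$. Lemmas~\ref{l:power} and~\ref{l:base} now give \eqref{e:main}.

The monomial ideals $J_p$ become invertible after a sequence of blowing-ups at double points of the total transforms of $T$, and this sequence is determined by their exponents. Such blowing-ups preserve the end curve condition, with the same end curves. So for the second assertion we may assume that $I\cO_{\tX}=\cO_{\tX}(-dZ)$, with $Z$ now computed on the new resolution.

The group $G$ acts faithfully on $Y$, so each of its characters is the character of some $x^a$, $a\in\Lambda$. A meromorphic eigenfunction with this character has the form $g=hx^a$, with $h$ meromorphic on $X$. For $k\ge0$, it lies in $\overline{\m_Y^k}$ if and only if $g^d$ lies in $\overline{I^k}=H^0(\cO_{\tX}(-kdZ))$. This means that $h\in H^0(\cO_{\tX}([D(a)-kZ]))$. The corresponding eigenspace of $\cO_{Y,o}/\overline{\m_Y^k}$ is therefore isomorphic to
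\[
 H^0\bigl(\cO_{\tX}([D(a)])\bigr)\big/H^0\bigl(\cO_{\tX}([D(a)-kZ])\bigr).
\]
The divisor $[D(a)]$ is natural, and $[D(a)]-[D(a)-kZ]$ is an effective cycle. Theorem~\ref{t:known}\,(4) completes the proof.
\end{proof}

\begin{cor}\label{c:rat}
The conclusions of Theorem~\ref{t:main} hold for every abelian cover of a rational surface singularity, whatever the branch curve.
\end{cor}

The integral closure cannot be omitted from Theorem~\ref{t:main}, since even the embedding dimension of a splice quotient is not determined by its graph \cite{no}.

\section{The multiplicity and the linking numbers}\label{s:link}

We recall the definition of a singularity of splice type \cite[\S\S1--2]{nw-CI}. A \emph{splice diagram} $\Delta$ is a finite tree with at least one node and no vertex of valency two, with a positive integer weight $d_{v\epsilon}$ for each node $v$ and each edge $\epsilon$ at $v$. The \emph{linking number} $\ell_{uw}$ of two distinct vertices is the product of the weights adjacent to, but not on, the path from $u$ to $w$. For a node $v$, let $\ell_{vv}$ be the product of the weights at $v$. We assume the edge determinant condition: $d_{v\epsilon}d_{v'\epsilon}>\ell_{vv'}$ whenever $\epsilon$ joins two nodes $v,v'$.

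Each leaf $k$ has a variable $z_k$, whose \emph{$v$-degree} is $\ell_{vk}$. For each pair $(v,\epsilon)$, suppose given a monomial $m_{v\epsilon}$ of $v$-degree $\ell_{vv}$ in the variables of the leaves beyond $\epsilon$. For a node $v$ of valency $\delta_v$, put
\[
 f_{vs}=\sum_\epsilon c_{vs\epsilon}m_{v\epsilon}+h_{vs},\qquad 1\le s\le\delta_v-2.
\]
Here all maximal minors of the matrix $(c_{vs\epsilon})_{s,\epsilon}$ are nonzero, and $h_{vs}$ is a convergent series whose terms have $v$-degree greater than $\ell_{vv}$. These series define an isolated complete intersection surface singularity $(X_\Delta,o)$, said to be of \emph{splice type}. No group action is assumed.

The definitions give
\begin{equation}\label{e:path}
 \ell_{uv}\ell_{vw}=\ell_{uw}\ell_{vv}\quad\text{if the node $v$ lies on the path from $u$ to $w$},
\end{equation}
and $\ell_{vv}\ell_{v'v'}>\ell_{vv'}^2$ for adjacent nodes. The following lemma is essentially contained in \cite[\S3]{nw-CI}.

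\begin{lem}\label{l:lead}
Let $v$ be a node on the path between two leaves $i$ and $j$. The leading form of $f_{us}$ for the $v$-degree has degree $\ell_{vu}$. These leading forms, together with $z_i$ and $z_j$, have no common zero except the origin.
\end{lem}
\begin{proof}
Fix a node $u$ and a leaf $k$, and let a node $w$ move from $u$ to $v$. By \eqref{e:path}, a step from $w$ to $w'$ leaves $\ell_{wk}/\ell_{wu}$ unchanged if $k$ is on the side of $w$. Otherwise it multiplies this ratio by $\ell_{ww}\ell_{w'w'}/\ell_{ww'}^2>1$. Thus
\[
 \ell_{vk}/\ell_{vu}\ge\ell_{uk}/\ell_{uu},
\]
with equality exactly when $u$ lies on the path from $v$ to $k$. So for $u\ne v$ the leading form of $f_{us}$ is obtained by deleting $h_{us}$ and the monomial of the edge pointing to $v$, and it has degree $\ell_{vu}$. For $u=v$ only $h_{vs}$ is deleted.

Consider a common zero of the leading forms. At a node $u\ne v$, the condition on minors shows that the $\delta_u-1$ remaining monomials are either all zero or all nonzero. By induction from the leaves, the coordinates belonging to any one component of $\Delta\setminus\{v\}$ are either all zero or all nonzero. If $z_i=z_j=0$, then two of the monomials $m_{v\epsilon}$ vanish. The equations at $v$ force all of them to vanish, and so all coordinates are zero.
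\end{proof}

\begin{thm}\label{t:link}
Let $(X_\Delta,o)$ be of splice type, and let $b_k$ be positive integers indexed by the leaves. The ideal $I\subset\cO_{X_\Delta,o}$ generated by all the $z_k^{b_k}$ is integral over the ideal generated by a suitable pair of them, and $e(I)=\min_{i\ne j}b_ib_j\ell_{ij}$. In particular,
\[
 \mult(X_\Delta,o)=\min_{i\ne j}\ell_{ij},
\]
the minimum being taken over pairs of distinct leaves.
\end{thm}
\begin{proof}
Let $i,j,v$ be as in Lemma~\ref{l:lead}. B\'ezout's formula for semi-quasihomogeneous maps \cite[\S12]{agv} gives
\[
 \dim\cO_{X_\Delta,o}/(z_i,z_j)=\ell_{vi}\ell_{vj}\prod_u\ell_{vu}^{\delta_u-2}.
\]
Here $u$ runs over all vertices, the leaves contributing the inverse degrees of the variables. We compute the exponent of a weight $d_{w\epsilon}$ in the product over $u$. The sum of $\delta_u-2$ over a component of $\Delta\setminus\{w\}$ is $-1$. If $w=v$, the exponent is thus $(\delta_v-2)-(\delta_v-1)=-1$. If $w\ne v$ and $\epsilon$ points to $v$, the weight does not occur. In the remaining case the exponent is $(\delta_w-2)-(\delta_w-2)=0$. So the product is $1/\ell_{vv}$, and the colength is $\ell_{ij}$ by \eqref{e:path}. As $\cO_{X_\Delta,o}$ is Cohen--Macaulay, we get
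\begin{equation}\label{e:upper}
 e(I)\le e(z_i^{b_i},z_j^{b_j})=b_ib_j\ell_{ij}\qquad(i\ne j).
\end{equation}

Take any three leaves, and let $v$ be the node at which the paths between them meet. Name them $i,j,k$ so that $b_k\ell_{vk}\ge\max(b_i\ell_{vi},b_j\ell_{vj})$. We claim that $z_k^{b_k}$ is integral over $(z_i^{b_i},z_j^{b_j})$. Let $z(t)$ be a nonconstant analytic arc on $X_\Delta$ with $z(0)=o$. Put
\[
 \rho=\min_h\frac{\ord z_h(t)}{\ell_{vh}},\qquad
 \zeta_h=\lim_{t\to0^+}t^{-\rho\ell_{vh}}z_h(t),
\]
where $h$ runs over the leaves. Then $\zeta\ne0$, and $\zeta$ is a common zero of the leading forms. By Lemma~\ref{l:lead}, one of $\zeta_i,\zeta_j$ is nonzero, say $\zeta_i$. Hence
\[
 \ord z_k^{b_k}(t)\ge\rho b_k\ell_{vk}\ge\rho b_i\ell_{vi}=\ord z_i^{b_i}(t).
\]
The claim follows from the valuative criterion for integral dependence.

We can therefore discard generators of $I$ one at a time, without changing the integral closure, until two remain. For this pair \eqref{e:upper} is an equality.
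\end{proof}

\begin{cor}\label{c:univ}
Assume that $\Gamma$ has a node and that $\tX$ satisfies the end curve condition. Form $X(\bn)$ for the end curves, with arbitrary $n_i\ge1$. Then
\[
 \mult(X(\bn),o)=|H|\min_{i\ne j\in\cE}\Bigl((-E_i^*\cdot E_j^*)\prod_{k\ne i,j}n_k\Bigr).
\]
In particular, $\mult(X^u,o)=|H|\min_{i\ne j}(-E_i^*\cdot E_j^*)$.
\end{cor}
\begin{proof}
For the splice diagram of $\Gamma$ we have $\ell_{ij}=-|H|E_i^*\cdot E_j^*$ \cite[Theorem 12.2]{nw-CI}. Apply Lemma~\ref{l:power} to the cover $X(\bn)\to X^u$, of degree $N=\prod n_i$, with the generators $y_i$. Then use Theorem~\ref{t:link} with $b_i=N/n_i$.
\end{proof}

By Theorem~\ref{t:ecc}, this computes the multiplicity of $X(\bn)$ for any finite set of irreducible $\Q$-Cartier curves on a splice quotient: take $n_i=1$ for the additional end curves.

\section{Other branch curves}\label{s:branch}

In this section $X$ is any normal surface singularity with rational homology sphere link.

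\begin{lem}\label{l:large}
There is a constant $c>0$, depending only on $X$, with the following property. Let $Y\to X$ be an abelian cover of degree $d$. Suppose that for every nonzero eigenfunction $g\in\m_Y$, the function $g^d$ vanishes to order at least $d$ along some irreducible curve on $X$. Then $\mult(Y,o)\ge cd$.
\end{lem}
\begin{proof}
Fix $\tX$ and $v\in\cV$. Let $I\subset\cO_{X,o}$ be generated by the functions $g^d$, and let $A$ be its cycle as in Lemma~\ref{l:base}. The exceptional part of the divisor of $g^d$ is at least $dE_w^*$ for some $w$. Hence the coefficient $-A\cdot E_v^*$ of $E_v$ in $A$ is at least $d/|H|$. By Lemmas~\ref{l:power} and~\ref{l:base} and the Cauchy--Schwarz inequality,
\[
 \mult(Y,o)\ge\frac{-A\cdot A}{d}\ge\frac{d}{|H|^2(-E_v^*\cdot E_v^*)}.\qedhere
\]
\end{proof}

\begin{thm}\label{t:branch}
\begin{enumerate}
\item Let $B\subset X$ be an irreducible curve, and form the covers $X(n)$ for $B$. Then $B$ is $\Q$-Cartier if and only if $\mult(X(n),o)$ is bounded as $n\to\infty$.
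\item The labelled graph determines the multiplicity among all abelian covers of $X$ if and only if $X$ is rational.
\end{enumerate}
\end{thm}
\begin{proof}
(1) If $B$ is $\Q$-Cartier, then $X(n)$ is given over $X^u$ by $y^n=x$, as in Lemma~\ref{l:roots}. Choose $l$ so that $x,l$ is a system of parameters on $X^u$. Then
\[
 \mult(X(n),o)\le e(y,l)=\dim\cO_{X^u,o}/(x,l).
\]
If $B$ is not $\Q$-Cartier, let $d=n|H|$ and let $g$ be a nonzero eigenfunction in the maximal ideal of $X(n)$. The divisor of $g^d$ on $X$ is not a multiple of $B$, so it contains another irreducible curve. The cover is unramified along that curve, so its coefficient is divisible by $d$. Now Lemma~\ref{l:large} applies.

(2) For rational $X$ this is Corollary~\ref{c:rat}. Otherwise, the minimal good resolution $\tX$ carries a nontrivial line bundle $\cN$ of degree zero on every $E_v$. Take a cycle $A$ such that $-A$ is relatively ample. After multiplying $A$ by a large integer, both $\cO_{\tX}(-A)$ and $\cN(-A)$ are generated by global sections. Let $B$ and $B'$ be the divisors of general sections of these two bundles. Each is a union of disjoint smooth curves transversal to $E$, of which $-A\cdot E_v$ meet $E_v$. The curve $B$ is the divisor of a function $h$ on $X$. The curve $B'$ is not $\Q$-Cartier, since otherwise $B'\sim B$ on $\tX$.

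The bundle $\cO_{\tX}(A+B')\cong\cN$ has a $d$-th root for every $d$, because $H^1(\cO_{\tX})$ is divisible. Extract $d$-th roots of the sections defining $A+B$ and $A+B'$, normalize, and contract the compact curves. This gives cyclic covers $Y_d=\{y^d=h\}$ and $Y'_d$ of $X$. The labels are the coefficients of $A+B$ and $A+B'$ modulo $d$, so the two labelled graphs agree. As in (1), $\mult(Y_d,o)$ is bounded.

Let $g$ be a nonzero eigenfunction in the maximal ideal of $Y'_d$. All components of $B'$ have the label $1\in\Z/d\Z$. Hence the divisor of $g^d$ on $X$ is $jB'+dF$, with $0\le j<d$ and $F$ effective and integral. Since this divisor is nonzero and $B'$ is not $\Q$-Cartier, $F\ne0$. Lemma~\ref{l:large} gives $\mult(Y_d',o)>\mult(Y_d,o)$ for large $d$.
\end{proof}

\section{Non-abelian covers}\label{s:nonab}

Two covers $Y_0\to X_0$ and $Y_1\to X_1$ are \emph{topologically equivalent} if some orientation preserving homeomorphism of germs $X_0\to X_1$ lifts to a homeomorphism $Y_0\to Y_1$.

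\begin{thm}\label{t:nonab}
Let $G$ be a non-abelian transitive subgroup of the symmetric group $\mathfrak S_n$. There exist rational quasihomogeneous singularities $X_0,X_1$ with the same resolution graph, and topologically equivalent covers $Y_i\to X_i$ of degree $n$ by normal singularities, unramified outside $o$ and with monodromy group $G$, such that
\[
 \mult(Y_0,o)<\mult(Y_1,o).
\]
\end{thm}

The regular permutation representation gives Galois covers with any prescribed non-abelian finite group. We prepare the proof with three lemmas.

Let $C$ be a smooth projective curve of genus $\gamma$, and let $A=\sum a_qq$ be a nonzero effective $\Q$-divisor on it. The graded ring
\[
 R(C,A)=\bigoplus_{k\ge0}H^0(\cO_C([kA]))\tau^k
\]
defines a normal surface singularity (\cite{pi}, \cite{de}). We write $\langle a\rangle=a-[a]$.

\begin{lem}\label{l:graded}
Assume that $\deg[2A]\ge2\gamma$, and let $\sum\beta_qq$ be the fixed part of the linear system of $[A]$. Then the multiplicity of $R(C,A)$ at the vertex is $\deg A+\sum_q\nu(P_q)$, where
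\[
 P_q=\{(0,\langle a_q\rangle+\beta_q)\}\cup\{(k-1,\langle ka_q\rangle)\mid k\ge2\}.
\]
For fixed $a_q$, the number $\nu(P_q)$ is strictly increasing in $\beta_q$.
\end{lem}
\begin{proof}
Choose $d$ with $dA$ integral. The ring $R(C,A)$ has degree $d$ over its $d$-th Veronese subring. The latter is resolved by the total space of $\cO_C(-dA)$. Let $F$ be the zero section and $F_q$ the fiber over $q$, so that $F^2=-d\deg A$. For a nonzero homogeneous element $\phi\tau^k$, the divisor of $(\phi\tau^k)^d$ is
\[
 kF+d\sum_q(\ord_q\phi+ka_q)F_q.
\]
The minimum of $\ord_q\phi+ka_q$ is $\langle a_q\rangle+\beta_q$ for $k=1$. It is $\langle ka_q\rangle$ for $k\ge2$, because then $[kA]$ has no base points. So the $d$-th powers of the homogeneous elements of positive degree generate $J\cdot\cO(-F)$, where $J$ is monomial at $F\cap F_q$ with multiplicity $d\nu(P_q)$. Lemmas~\ref{l:power} and~\ref{l:base} give the formula.

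The Newton polygon of $P_q$ is the graph of a continuous function on $[0,\infty)$. This function is nondecreasing in $\beta_q$ and takes the value $\langle a_q\rangle+\beta_q$ at $0$. The last assertion follows.
\end{proof}

By a \emph{datum} we mean distinct points $p_1,\dots,p_r\in\C\subset\PP^1$, a surjection $\pi_1(\PP^1\setminus\{p_i\})\to G$ with local monodromies $g_i$, and rational numbers $0<\theta_i<1$ such that the order of $g_i$ divides the reduced denominator of $\theta_i$. A datum gives a connected cover $f\colon C\to\PP^1$ of degree $n$ and a $\Q$-divisor $D=\sum\theta_ip_i$.

For a representation $V$ of $G$, let $\cF_V$ be the sheaf on $\PP^1$ of multivalued holomorphic $V$-valued functions which have the given monodromy and are $O(|x-p_i|^{-\theta_i})$ near each $p_i$. It is a vector bundle. A frame at $p_i$ consists of the functions $(x-p_i)^a\xi$, where $\xi$ runs over an eigenbasis of $g_i$ and the \emph{exponent} $a$ is defined by
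\[
 g_i\xi=\exp(2\pi\sqrt{-1}\,a)\xi,\qquad-\theta_i\le a<1-\theta_i.
\]
By the residue theorem, $-\deg\cF_V$ is the sum of all the exponents. The trivial representation gives $\cO_{\PP^1}$, and the permutation representation $\C^n$ gives
\begin{equation}\label{e:push}
 \cF_{\C^n}=f_*\cO_C([f^*D]).
\end{equation}
Since $G$ is non-abelian and acts faithfully on $\C^n$, there is an irreducible summand $V_0\subset\C^n$ with $\dim V_0\ge2$.

\begin{lem}\label{l:datum}
There is a datum such that $H^0(\cF_{V_0})\ne0$ and $\deg\cF_V\le-|G|$ for every nontrivial irreducible representation $V$.
\end{lem}
\begin{proof}
Put $m=|G|$. Let $g\in G$, and let $\lambda=\exp(2\pi\sqrt{-1}\,c)$ with $c\in m^{-1}\Z$ and $0<c<1$. Denote by $V(g,\lambda)$ the $\lambda$-eigenspace of $g$ in $V$. Consider a pair of points with
\[
 (g_i,\theta_i)=(g,\,1-c\pm m^{-2}),\qquad(g_{i+1},\theta_{i+1})=(g^{-1},\,c\pm m^{-2}),
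\]
the two signs being equal. Both denominators are $m^2$. On an eigenvector of $g$ with eigenvalue different from $\lambda$, the exponents at the two points are $a\in(c-1,c)$ and $-a$. On $V(g,\lambda)$ they are $c-1$ and $-c$ for the upper sign, and $c$ and $1-c$ for the lower sign. So the pair contributes $\pm\dim V(g,\lambda)$ to $\deg\cF_V$.

A list of such pairs defines a datum as soon as its elements $g$ generate $G$. This can be arranged without changing the degrees, by adding pairs with opposite signs. Hence every integral linear combination of the functions $V\mapsto\dim V(g,\lambda)$, $\lambda\ne1$, is the function $V\mapsto\deg\cF_V$ of some datum.

These functions span the space of all $\Q$-valued functions on the set of nontrivial irreducible representations. Indeed, suppose that $\sum_Vc_V\dim V(g,\lambda)=0$ for all $g$ and all $\lambda\ne1$. Then the combination $\sum_Vc_V\chi_V$ of nontrivial irreducible characters is constant on $G$, so every $c_V$ is zero.

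Some $g_0\in G$ does not act on $V_0$ as a scalar. It has an eigenvalue $\lambda_0\ne1$ with $0<\dim V_0(g_0,\lambda_0)<\dim V_0$. To the function $-\dim V(g_0,\lambda_0)$ add an integral combination which vanishes at $V_0$ and is negative at every other nontrivial irreducible representation. We obtain a datum with $\deg\cF_V<0$ for all nontrivial irreducible $V$, and with $\deg\cF_{V_0}>-\dim V_0$. By Riemann--Roch, $H^0(\cF_{V_0})\ne0$.

Place the $p_i$ in $\C^*$ and pull this datum back by $x\mapsto x^m$. The monodromy is still surjective, because this map is totally ramified over $0$, where the $G$-cover is unramified. The map is unramified over the $p_i$, so each $\cF_V$ is replaced by its pull-back. The degrees are multiplied by $m$, and the section of $\cF_{V_0}$ persists.
\end{proof}

We now move the points $p_i$ to $t_i$, where $t=(t_i)$ runs over a small polydisc $U$ centered at $(p_i)$. The monodromy and the $\theta_i$ are kept fixed. The resulting bundles $\cF_{V,t}$ form a vector bundle on $\PP^1\times U$, with frames $(x-t_i)^a\xi$ along $x=t_i$. Bounds like the following are known in the theory of isomonodromic deformations (cf.\ \cite{heu}, \cite{ll}); we include a proof.

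\begin{lem}\label{l:gap}
Let $V$ be irreducible. For $t$ in a dense open subset of $U$, the splitting $\cF_{V,t}\cong\bigoplus\cO(b_j)$, $b_1\ge b_2\ge\cdots$, satisfies $b_j-b_{j+1}\le1$ for all $j$.
\end{lem}
\begin{proof}
By semicontinuity the splitting type is locally constant on a dense open set. Suppose that $b_j-b_{j+1}\ge2$ at a point $t$ of this set. Write
\[
\cG_t=\cF_{V,t}(-b_j\cdot\infty)=\cG'\oplus\cG'',
\]
where $\cG'$ consists of the first $j$ summands. Then $\cG'$ is generated by global sections, and $H^0(\cG''(1))=0$.

By Grauert's theorem, a section $s$ of $\cG_t$ extends holomorphically to nearby parameters. Regard the extension as a multivalued $V$-valued function of $x$ and the $t_i$. The frames above show that $\partial s/\partial t_i$ is a section of $\cG_t(t_i)$. The operator $\partial/\partial x+\sum_i\partial/\partial t_i$ annihilates these frames and does not lower the order at $\infty$, so it sends $s$ to a section of $\cG_t$. All these sections have zero component in $\cG''$, and hence so does $\partial s/\partial x$. Thus $\cG'$ is stable under $d/dx$ on $\C\setminus\{t_i\}$. It defines a proper nonzero $G$-invariant subspace of $V$, a contradiction.
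\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonab}]
Take the datum of Lemma~\ref{l:datum}, and let $\gamma$ be the genus of $C$. Add $2\gamma$ further points with $g_i=1$ and $\theta_i=1/2$. This changes neither $C$ nor the bundles $\cF_V$, and it ensures that $\deg[2f^*D]\ge2\gamma$. Moving the points gives $f_t\colon C_t\to\PP^1$ and $D_t$ for $t\in U$. Put
\[
 X_t=\Spec R(\PP^1,D_t),\qquad Y_t=\Spec R(C_t,f_t^*D_t).
\]
By \cite{pi}, the graph of $X_t$ depends only on the $\theta_i$, and its geometric genus is $\sum_{k\ge0}h^1(\cO_{\PP^1}([kD_t]))=0$. So $X_t$ is rational.

Outside the vertex, $Y_t\to X_t$ is the normalized pull-back of $f_t$ by the projection $X_t\setminus\{o\}\to\PP^1$. The multiplicity of the fiber of this projection over $t_i$ is the denominator of $\theta_i$, which is divisible by the ramification indices of $f_t$ over $t_i$. Hence $Y_t\to X_t$ is unramified outside the vertex. Its monodromy group is $G$, since the same construction applied to the Galois closure of $f_t$ gives a connected $G$-cover of the germ. The links of the $X_t$ form a smooth fiber bundle over $U$, and those of the $Y_t$ form a covering of its total space. A trivialization of this bundle shows that all the covers $Y_t\to X_t$ are topologically equivalent.

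At the center of $U$ we have $h^0(\cO_C([f^*D]))\ge2$, by \eqref{e:push} and Lemma~\ref{l:datum}. So the fixed part of the effective divisor $[f^*D]$ is strictly smaller than $[f^*D]$. Let $Y_0\to X_0$ be this member of the family.

Let $Y_1\to X_1$ be a member whose parameter $t$ satisfies Lemma~\ref{l:gap} for every irreducible $V$. If $V$ is nontrivial and $H^0(\cF_{V,t})\ne0$, then $b_1\ge0$, and so
\[
 \deg\cF_{V,t}\ge-\binom{\dim V}{2}>-|G|.
\]
This contradicts Lemma~\ref{l:datum}. The trivial representation occurs once in $\C^n$, so $h^0(\cO_{C_t}([f_t^*D_t]))=1$ and the whole divisor $[f_t^*D_t]$ is fixed. The divisors $f^*D$ and $f_t^*D_t$ have the same coefficients. Lemma~\ref{l:graded} therefore gives $\mult(Y_0,o)<\mult(Y_1,o)$.
\end{proof}

\section{Examples}

\begin{ex}
Consider the two graphs in \cite[\S6]{o-mult}, where the cycles $E_i^*$ are listed. For the first one $|H|=12$ and $\min_{i\ne j}(-E_i^*\cdot E_j^*)=1/2$. For the second these numbers are $60$ and $1/10$. Corollary~\ref{c:univ} gives $\mult(X^u,o)=6$ in both cases.

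The second case is treated there by three blowing-ups. Formula \eqref{e:main} applies directly on the minimal good resolution. We have $-Z\cdot Z=7/100$. The only nonzero $\nu_p$ is at $E_1\cap E_5$, where the polygon has vertices $(3/10,0)$ and $(0,1/10)$. The multiplicity is thus $60(7/100+3/100)=6$.
\end{ex}

\begin{ex}
In Theorem~\ref{t:main} it is not enough that the branch curve as a whole be Cartier. Let $X=\{x^2+y^3+z^7=0\}$, and let $E_i$ be the end with self-intersection number $-7$. The functions $x+z^3$ and $z(y+z^2)$ both have as divisor $3E_i^*$ plus three disjoint curves transversal to $E_i$. The double covers obtained from their square roots therefore have the same labelled graph. The first is the hypersurface
\[
(w^2-z^3)^2+y^3+z^7=0,
\]
of multiplicity $3$. The second is a complete intersection with initial forms $x^2$ and $w^2-yz$, of multiplicity $4$.
\end{ex}

\begin{ex}
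Here is an explicit instance of Theorem~\ref{t:nonab} with $n=3$. Let $C\subset\PP^1\times\PP^1$ be given by
\[
a(x)y^3+b(x)y^2+c(x)(y+1)=0,
\]
where $a,b,c$ are general quadratic polynomials. Then $C$ has genus $2$, and $f=x$ has eight simple branch points $p_i$. Write $f^*p_i=2q_i+q_i'$, and let $p_1,p_2$ be the roots of $c$. The zero divisor of $y$ is $q_1+q_2$. So this divisor has no base points, whereas $q_1+q_3$ is fixed.

Let $D_0$ have coefficient $1/2$ at $p_1,p_2$ and $1/4$ at the other $p_i$. Let $D_1$ be obtained from it by exchanging $p_2$ and $p_3$. The cube of a half twist exchanging these two points lifts to $C$, because it fixes every pair of transpositions in $\mathfrak S_3$. Hence the triple covers $Y_j\to X_j$ defined by $f$ and $D_j$ are topologically equivalent.

The divisor $f^*D_j$ has degree $15/2$. It has eight points with coefficient $1/2$, six with coefficient $1/4$ and two with coefficient $1$. In Lemma~\ref{l:graded} each of these contributes $1/2$, $3/4$ and $\beta_q$, respectively. Therefore
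\[
 \mult(Y_0,o)=16,\qquad\mult(Y_1,o)=18.
\]
\end{ex}

\end{document}
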